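\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}

\title{Erd\H{o}s--Rogers functions via points, lines and planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $f_{F,G}(n)$ for the minimum, over $G$-free graphs on $n$ vertices, of the size of a largest vertex set spanning no copy of $F$. Mubayi and Verstra\"ete showed that $f_{F,K_3}(n) = n^{1/2+o(1)}$ whenever $F$ is triangle-free and has an edge. We give a short proof from first principles, with the better bound
\[ f_{F,K_3}(n) = O(\sqrt{n}\,\log^3 n). \]
In place of Behrend's construction, it uses the fact that three pairwise intersecting lines are concurrent or coplanar. The same proof gives $f_{F,K_s}(n) = O(\sqrt{n}\,\log^3 n)$ when $F$ is $K_s$-free.
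\end{abstract}

\section{Introduction}

A graph, or a set of vertices in a graph, is {\em $F$-free} if it spans no copy of $F$. The Erd\H{o}s--Rogers function $f_{F,G}(n)$, introduced for cliques in~\cite{ER}, is the minimum over all $n$-vertex $G$-free graphs of the size of a largest $F$-free set. The theorems of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{K} amount to $f_{K_2,K_3}(n) = \Theta(\sqrt{n\log n})$. The main theorem of Mubayi and Verstra\"ete~\cite[Theorem 1]{MV} states that every triangle-free graph $F$ with an edge satisfies
\begin{equation}\label{mv}
f_{F,K_3}(n) = n^{\frac12 + O\left(\sqrt{\frac{\log\log n}{\log n}}\right)} = f_{K_2,K_3}(n)^{1+o(1)}.
\end{equation}
We give a simpler proof of (\ref{mv}), in the following stronger form. Logarithms are natural, and implicit constants may depend on $F$.

\begin{theorem}\label{triangles}
If $F$ is a triangle-free graph with at least one edge, then
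\[ \sqrt{n} - 1 \leq f_{F,K_3}(n) = O(\sqrt{n}\,\log^3 n). \]
\end{theorem}

As $\log n = n^{\log\log n/\log n}$, this gives the first equality in (\ref{mv}) with the error term squared. Applying it to $K_2$ as well gives the second equality.

There are two earlier proofs of (\ref{mv}). In~\cite{MV} one takes the intersection graph of the edges of a linear hypergraph, and puts a random blowup of $F$ on the edges through each point. This does nothing about three edges which meet in three different points. The hypergraph must therefore be triangle-free as well as dense, and supplying it is the deep step: it is obtained, following Erd\H{o}s, Frankl and R\"odl~\cite{EFR}, from Behrend's construction~\cite{B} with lattice points on a sphere. This step is also responsible for the error term in (\ref{mv}). More recently, Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} obtained the sharp bound $f_{F,K_3}(n) = O(\sqrt{n\log n})$. Building on work of Hefty, Horn, King and Pfender~\cite{HHKP} (see also~\cite{HHHKP} for a short treatment of $F = K_2$), they overlay two random graphs and delete edges from triangles. Their analysis is considerably longer, since it must control the deletions inside every large vertex set.

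Thus the bound in Theorem~\ref{triangles} is known, and the contribution of this note is its proof. We need neither a triangle-free hypergraph nor a deletion argument. We take an {\em arbitrary} set of $n$ lines in a finite affine space of suitable size. Three lines which meet in three different points lie in a plane, so the device that handles concurrent triples also handles all the others: we put a random blowup of $F$ at every point and another in every plane, and join two intersecting lines if they are adjacent in both of their blowups. The resulting graph is always triangle-free, and its analysis consists of a greedy selection and one union bound.

Since any number of pairwise intersecting lines are concurrent or coplanar, larger cliques require no further idea.

\begin{theorem}\label{cliques}
If $s \geq 3$ and $F$ is a $K_s$-free graph with at least one edge, then
\[ f_{F,K_s}(n) = O(\sqrt{n}\,\log^3 n). \]
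\end{theorem}

For $F = K_{s-1}$, bounds of the form $\sqrt{n}(\log n)^{O(1)}$ were first proved by Wolfovitz~\cite{W} for $s = 4$, and by Dudek, Retter and R\"odl~\cite{DRR} for larger $s$. Mubayi and Verstra\"ete~\cite{MVorder} improved them to $O(\sqrt{n}\log n)$ using Hermitian unitals, and the bound $O(\sqrt{n\log n})$ of~\cite{MSV} holds for all $K_s$-free $F$.

Random blowups in the blocks of an incidence structure go back to Brown and R\"odl~\cite{BR} and Dudek and R\"odl~\cite{DR}. Our colorings at points, the use of about $\log n$ points on each line, and the final union bound follow~\cite{MV}. A second source of randomness is used against the remaining cliques in~\cite{DRR,MVorder,W}, where it takes the form of a random sparsification of the edges. The new ingredient here is to use blowups in planes for this purpose. We do not know whether this approach can reach the sharp bound.

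\begin{problem}
Can the affine space and the $n$ lines be chosen so that the graph of Section~\ref{main} has no $F$-free set of size $C_F\sqrt{n\log n}$?
\end{problem}

\section{Proof of Theorem \ref{triangles}}\label{main}

We work with affine lines and planes in $\FF_q^d$, and write $N = q^d$. A line has $q$ points, and each point of a plane is on $q+1$ lines of that plane. Two distinct intersecting lines $\ell,m$ lie in a unique plane $\langle \ell,m\rangle$.

Let $V(F) = \{1,2,\dots,t\}$. A {\em flag} is a pair $(\ell,X)$, where $\ell$ is a line and $X$ is either a point of $\ell$ or a plane containing $\ell$. A {\em star} is a sequence $(\ell_1,\dots,\ell_t)$ of distinct lines through a common point $x$. We say that it {\em uses} the flags $(\ell_i,x)$ and $(\ell_i,\langle \ell_i,\ell_j\rangle)$ for $i \neq j$, of which there are at most $t^2$. We will color the flags at random, so that stars with no flag in common have independent chances of forming a copy of $F$. Such stars can be found greedily.

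\begin{lemma}\label{stars}
From any set $Z$ of $k = 2t^3qN$ lines one can form $kq/(2t)$ stars, no two of which use the same flag.
\end{lemma}

\begin{proof}
Suppose fewer than $kq/(2t)$ such stars have been chosen; we find another. Of the $kq$ flags consisting of a line of $Z$ and a point, more than $kq/2 = t^3q^2N$ are unused. So for some point $x$, the set $U$ of lines $\ell \in Z$ through $x$ with $(\ell,x)$ unused has size $|U| > t^3q^2$.

For $\ell,m \in U$, say that $\ell$ {\em blocks} $m$ if $m = \ell$ or the flag $(\ell,\langle \ell,m\rangle)$ has been used. A line $\ell$ is in at most $q$ chosen stars, one for each of its points, so $(\ell,P)$ has been used for at most $(t-1)q$ planes $P$. Each of these planes contains $q$ other lines through $x$, so $\ell$ blocks at most $1 + (t-1)q^2 \leq tq^2$ lines. The number of sequences in $U^t$ in which one term blocks another is therefore at most
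\[ t^2 \cdot tq^2 \cdot |U|^{t-1} < |U|^t. \]
Any remaining sequence is a star whose flags are all unused.
\end{proof}

{\bf Proof of Theorem~\ref{triangles}.}
A triangle-free graph with $n$ vertices and maximum degree $\Delta$ has an independent set of size at least $\max\{\Delta, n/(\Delta+1)\} \geq \sqrt{n}-1$. This set is $F$-free, which proves the lower bound.

For the upper bound, let $n \geq 2$, let $q$ be the least power of two with $q \geq 2t^{t^2+1}\log n$, and let $N = q^d$ be the least power of $q$ with $N \geq q\sqrt{n}$. The number of lines in $\FF_q^d$ is $\binom{N}{2}/\binom{q}{2} \geq (N/q)^2 \geq n$. Take any $n$ of them as the vertices of a graph $H$. Give each flag $(\ell,X)$ an independent, uniformly random color $\chi_X(\ell) \in V(F)$. Two distinct lines $\ell,m$ are adjacent in $H$ if they meet, say at $x$, and with $P = \langle \ell,m\rangle$ we have
\begin{equation}\label{rule}
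\{\chi_x(\ell),\chi_x(m)\} \in E(F) \qquad \mbox{and} \qquad \{\chi_P(\ell),\chi_P(m)\} \in E(F).
\end{equation}

Suppose three lines form a triangle in $H$. Either they pass through one point $X$, or the third line meets the first two in different points, and then all three lie in one plane $X$. In both cases (\ref{rule}) says that their colors under $\chi_X$ form a triangle in $F$, which is impossible. So $H$ is triangle-free.

Now fix a set $Z$ of $k = 2t^3qN$ vertices of $H$, and take the stars given by Lemma~\ref{stars}. Call a star $(\ell_1,\dots,\ell_t)$ {\em good} if every flag $(\ell_i,X)$ that it uses has color $i$. By (\ref{rule}), a good star induces a copy of $F$. Each of our stars is good with probability at least $t^{-t^2}$, and these events are independent, since they involve disjoint sets of flags. By the choice of $q$,
\[ \PP(Z \mbox{ is $F$-free}) \leq \bigl(1 - t^{-t^2}\bigr)^{kq/(2t)} \leq \exp\Bigl(-\frac{kq}{2t^{t^2+1}}\Bigr) \leq n^{-k}. \]
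There are fewer than $n^k$ choices of $Z$, so for some coloring none of them is $F$-free. Since $N < q^2\sqrt{n}$ and $q = O(\log n)$, we conclude that
\[ f_{F,K_3}(n) < k < 2t^3q^3\sqrt{n} = O(\sqrt{n}\,\log^3 n), \]
as required. \qed

\section{Proof of Theorem \ref{cliques}: Larger cliques}

Define $H$ as in Section~\ref{main}. The bound on its $F$-free sets did not use that $F$ is triangle-free, so it is enough to check that $H$ is $K_s$-free.

Suppose $K$ is a clique of $s$ lines in $H$. Let $\ell,m \in K$ meet at $x$ and span the plane $P$. A line of $K$ which misses $x$ meets $\ell$ and $m$ in different points, and so lies in $P$. If there is such a line $h$, then every line of $K$ through $x$ meets $h$ in a second point of $P$, and so it too lies in $P$. Hence all lines of $K$ pass through $x$, or all lie in $P$. By (\ref{rule}), one of $\chi_x$ and $\chi_P$ maps $K$ onto a copy of $K_s$ in $F$, a contradiction. \qed

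\end{document}
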